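# Sound velocity of normal and superconducting metallic glasses – the crossing temperature to all orders in the electron coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** At low temperatures a metallic glass is stiffer in its normal state than in its superconducting state. The best existing descriptions of this crossing need either an empirical dephasing law or an additional renormalization mechanism. We derive it from the standard tunneling model with neither. For frequencies small compared with the electronic relaxation rate, the difference of the two sound velocities is obtained in closed form, including its constant term, for arbitrary scattering phase shifts of magnitude below $\pi/2$. The coupling that sets the normal-state slope turns out to exceed the one measured by quasiparticle relaxation by a factor of up to $\pi^2/4$. For a Zr-based glass, the measured slope and gap alone give crossing temperatures of 49–52 mK and 106–111 mK at two frequencies, where 55 mK and 110 mK were observed.

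---

Atomic tunneling systems (TSs) govern the elastic response of glasses below a few kelvin [1–3]. Superconducting metallic glasses test this picture sharply, because a magnetic field changes the environment of the TSs while leaving the TSs themselves in place. Electrons open a relaxation channel and should therefore soften the material. Nevertheless, below a temperature $T_\times$ the normal-state sound velocity $v_n$ lies above the superconducting one, $v_s$ [4–6].

In this paper we calculate $v_n-v_s$ and $T_\times$ without expanding in the coupling to the electrons. The calculation rests on a sum rule and on a mapping of the electronic overlap to a solved problem of one-dimensional Dirac fermions. We set $\hbar=k_B=1$.

## I. The crossing of the sound velocities – open questions

Without electrons, the resonant process gives $\delta v/v=C\ln T$. Weak coupling to electrons adds a relaxation term that halves this slope and always lowers $v$. Two lines of work go beyond this result.

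Meißner et al. [6] inserted electronic line widths into the Bloch susceptibility and obtained a crossing. To fit their data on Zr$_{59}$Ti$_3$Cu$_{20}$Ni$_8$Al$_{10}$ they replaced the linear temperature dependence of the dephasing rate by an empirical $T^{1/3}$ law. They noted that Bloch equations may be inadequate for such broad lines, and that their calculation does not reproduce the straight logarithm seen in the normal state.

The older approach is the electron polaron effect of Kagan and Prokof'ev [7], developed further in Refs. [8,9]. Electrons reduce the tunneling energy by a factor proportional to $T^K$ in the normal state and to $\Delta_{\rm BCS}^K$ in the superconductor, where $K$ is a dimensionless coupling. Bezuglyi et al. [5] tested this theory, taking $K$ from the quasiparticle relaxation. They calculated a normal-state slope of $0.42\,C$, measured $0.28\,C$, and concluded that a further mechanism is needed. They also estimated $T_\times$ with logarithmic accuracy, using an empirical reduction of $C$.

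The power laws just quoted belong to that earlier work, as do the resulting reduction of the slope and the frequency exponent of $T_\times$. The absolute position of the two curves requires more, since every constant under a logarithm shifts $T_\times$ by a finite factor. To our knowledge, the closed forms (14), (16) and (17) below are new, as is their combination with the strong-scattering relation (18). The overlap in eq. (12) has been studied numerically for an impurity in a paired Fermi gas [10].

## II. The tunneling model with electrons: a sum rule

A TS with asymmetry $\varepsilon$ and tunneling energy $\varDelta$ is described by

$$
\mathcal H=-\tfrac12(\varepsilon\sigma_z+\varDelta\sigma_x)+\mathcal H_e+\tfrac12(1+\sigma_z)\,U . \tag{1}
$$

Here $\mathcal H_e$ is a BCS Hamiltonian with a uniform gap $\Delta_{\rm BCS}$, which is zero in the normal state. It includes the static nonmagnetic disorder. The potential $U$ is real, spin independent and acts on finitely many orbitals. The local density of states is smooth on the scale of an electronic cutoff $D$, and terms that vanish with $T/D$ or $\Delta_{\rm BCS}/D$ are dropped. Relaxation by phonons is negligible near the crossing.

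Sound of frequency $\omega$ modulates $\varepsilon$. Let $\chi(\omega)$ be the response of $\langle\sigma_z\rangle$ to this modulation. With the standard distribution, flat in $\varepsilon$ and $\ln\varDelta$, the velocity and the internal friction $Q^{-1}$ are

$$
\frac{\delta v}{v}-\frac i2Q^{-1}=-\frac C2\int_0^{\varDelta_{\max}}\frac{d\varDelta}{\varDelta}\int_{-\infty}^{\infty}d\varepsilon\,\chi(\omega). \tag{2}
$$

The cutoff $\varDelta_{\max}$ is structural and is the same in both states.

The isothermal susceptibility $\chi_T=\partial\langle\sigma_z\rangle/\partial\varepsilon$ obeys

$$
\int_{-\infty}^{\infty}d\varepsilon\,\chi_T=2 \tag{3}
$$

for every $\varDelta$, $T$, $U$ and $\Delta_{\rm BCS}$. Indeed, the free energy is concave in $\varepsilon$ and differs from its value at $\varDelta=0$ by at most $\varDelta/2$. The two functions therefore have the same slopes at infinity, and $\langle\sigma_z\rangle$ runs from $-1$ to $1$.

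For an isolated TS with $E=\sqrt{\varepsilon^2+\varDelta^2}$, the sum rule is exhausted by the resonant and relaxation terms,

$$
\chi_T=\frac{\varDelta^2}{E^3}\tanh\frac{E}{2T}+\frac{\varepsilon^2}{E^2}\,\frac{1}{2T\cosh^2(E/2T)} . \tag{4}
$$

At $\omega\to0$ the susceptibility used in Ref. [6] multiplies the first term by $(E\tau_2)^2/[1+(E\tau_2)^2]$ and leaves the second unchanged. It thus violates eq. (3) for every finite coherence time $\tau_2$. A static defect of this kind is familiar from the theory of collision broadening [11]. An environment cannot remove static response from the ensemble. It can only change how fast that response develops.

We therefore count the part that fails to follow the sound,

$$Y(\varDelta)=\tfrac12\int d\varepsilon\,[\chi_T-\chi(\omega)].$$

This function falls from 1 at small $\varDelta$ to 0 well below $\varDelta_{\max}$. By eq. (3), eq. (2) becomes

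$$
\frac{\delta v}{v}-\frac i2Q^{-1}=C(\Lambda-\ln\varDelta_{\max}),\qquad
\Lambda=\lim_{\varDelta_0\to0}\Big[\ln\varDelta_0+\int_{\varDelta_0}^{\infty}\frac{d\varDelta}{\varDelta}\,Y\Big]. \tag{5}
$$

Thus $e^{\Lambda}$ is the effective threshold in $\varDelta$ above which TSs soften the glass.

## III. Methods of calculation

We first evaluate $\Lambda$ when relaxation is fast. By Kubo's formula,

$$\chi_T-\chi(\omega)=-i\omega\int_0^\infty dt\,e^{i\omega t}\,\Phi(t),$$

where $\Phi$ is the relaxation function of $\sigma_z$. At $\varDelta=0$ the well populations are conserved, and the environment loses its memory at a rate $\kappa$. In the normal state $\kappa=2\pi KT$ for $K<1$, as eq. (12) will show.

For small $\varDelta$ the populations relax at the golden-rule rate $\varDelta^2g(\varepsilon)$, in which $U$ is kept to all orders. The expansion parameter of this weak-tunneling limit [12] is $r=\varDelta^2g/\kappa$, and

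$$
\Phi(t)=\frac{1+O(r)}{2T\cosh^2(\varepsilon/2T)}\,e^{-\varDelta^2g\,[1+O(r)]\,t}+\Phi_f(t). \tag{6}
$$

The remainder $\Phi_f$ has relative weight $O(r)$ and decays within the time $1/\kappa$.

Split the integral in eq. (5) at a value $\varDelta_1$ where $r$ is small but independent of $\omega$. The contributions are as follows.

- Below $\varDelta_1$ the leading term gives $Y=\langle-i\omega/(\varDelta^2g-i\omega)\rangle$. The brackets denote an average over $\varepsilon$ with the normalized weight $1/[4T\cosh^2(\varepsilon/2T)]$.
- The $O(r)$ corrections contribute at most of order $\int dr\,\omega/|\kappa r-i\omega|\sim(\omega/\kappa)\ln(\kappa/\omega)$. The remainder $\Phi_f$ contributes $O(\omega/\kappa)$.
- Above $\varDelta_1$ the TSs thermalize at rates independent of $\omega$. Hence $Y=O(\omega/\kappa)$, and $Y$ decreases as a power of $\varDelta$ once the splitting exceeds $T$.

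Integrating the leading term gives

$$
\Lambda=\tfrac12\ln(-i\omega)-\tfrac12\langle\ln g\rangle+O\Big(\frac\omega\kappa\ln\frac\kappa\omega\Big). \tag{7}
$$

No Bloch equation has been used. The dynamics of TSs with large $\varDelta$ and strong damping is not needed, because their contribution is fixed by eq. (3).

The electrons enter through the imaginary-time overlap

$$F(y)=\langle e^{y\mathcal H_e}e^{-y(\mathcal H_e+U)}\rangle_e .$$

A factor $e^{cy}$ in $F$ only shifts $\varepsilon$. Such a shift does not affect eq. (2), so we remove it by measuring $\varepsilon$ from the point of equal populations. The sum of the forward and backward golden-rule rates then gives

$$
g(\varepsilon)=\tfrac12\cosh\frac{\varepsilon}{2T}\int_{-\infty}^\infty dt\,e^{i\varepsilon t}F\Big(\frac1{2T}+it\Big). \tag{8}
$$

Let $s_1,s_2,s_3$ be Pauli matrices in Nambu space. Since the electrons are quadratic, $F=\det_{[0,y]}(1-\mathcal GUs_3)$, with the operator restricted to the time interval $[0,y]$. Summing over the exact eigenstates of the normal metal gives the local Green function

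$$
\mathcal G(i\nu)=-\pi N\,\frac{i\nu+\Delta_{\rm BCS}s_1}{\sqrt{\nu^2+\Delta_{\rm BCS}^2}}+R\,s_3 . \tag{9}
$$

Here $N$ is the local density-of-states matrix and $R$ is a real symmetric matrix arising from states far from the Fermi level. With $\tilde U=U(1-RU)^{-1}$ we can factorize

$$
1-\mathcal GUs_3=[1+i\pi N\tilde U\,n(\nu)]\,(1-RU),\qquad n(\nu)=\frac{\nu s_3-\Delta_{\rm BCS}s_2}{\sqrt{\nu^2+\Delta_{\rm BCS}^2}} .
$$

The eigenvalues of $-\pi N\tilde U$ are $\tan\delta_j$, where $\delta_j$ are the phase shifts of one well relative to the other. We assume $|\delta_j|<\pi/2$ and define

$$
\alpha_j=\delta_j/\pi,\qquad K=\sum_j\alpha_j^2 .
$$

Each $j$ labels an orbital channel containing both spins.

Because $n^2=1$, the matrix $P=(1-n)/2$ is a projector, and

$$1-i\tan\delta\;n=\frac{e^{-i\delta}}{\cos\delta}\big[1+(e^{2i\delta}-1)P\big].$$

The frequency-independent factors are local in time. Together with the cutoff they produce a factor $e^{cy+c'}$. The constant $c'$ comes from times of order $1/D$ around the two ends of the interval, so it is the same in both states. Hence

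$$
F(y)\propto\prod_j\det\nolimits_{[0,y]}\big[1+(e^{2\pi i\alpha_j}-1)P\big]. \tag{10}
$$

Now read $\nu$ as a momentum and $y$ as a length. Then $P$ projects on the filled sea of the Dirac Hamiltonian $\nu s_3-\Delta_{\rm BCS}s_2$, whose mass is $m=\Delta_{\rm BCS}$. The fermions live on a ring of circumference $1/T$. Each determinant in eq. (10) equals $\langle e^{2\pi i\alpha\hat N_y}\rangle$, where $\hat N_y$ counts the fermions in an interval of length $y$. This is the two-point function $\langle O_\alpha(y)O_{-\alpha}(0)\rangle$ of the $U(1)$ twist field.

We use two published results. Normalize the two-point function to $y^{-2\alpha^2}$ at short distance. For $m=0$ it equals $(\pi T/\sin\pi Ty)^{2\alpha^2}$, the x-ray edge result [13]. For $m>0$ it tends at large distance to $\langle O_\alpha\rangle^2$, where [14,15]

$$
\langle O_\alpha\rangle=\frac{(m/2)^{\alpha^2}}{G(1+\alpha)\,G(1-\alpha)} \tag{11}
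$$

and $G$ is the Barnes function.

Absorbing $c'$ into $D$, we obtain the normal-state function $F_n$ and the overlap $Z$ of the two superconducting ground states:

$$
F_n(y)=\Big(\frac{\pi T}{D\sin\pi Ty}\Big)^{2K},\qquad
Z=\frac1B\Big(\frac{\Delta_{\rm BCS}}{2D}\Big)^{K},\qquad
B=\prod_jG(1+\alpha_j)G(1-\alpha_j). \tag{12}
$$

The same $D$ appears in both expressions, which allows the two states to be compared absolutely. With Euler's constant $\gamma_E$,

$$
-\ln B=(1+\gamma_E)K+\sum_j\sum_{k\ge2}\frac{\zeta(2k-1)}{k}\,\alpha_j^{2k}.
$$

## IV. Results and Discussion

In the normal state, eqs. (8) and (12) give the known incoherent tunneling rate [12],

$$
g=\frac1{4\pi T}\Big(\frac{2\pi T}{D}\Big)^{2K}\frac{\cosh(\pi x)\,|\Gamma(K+ix)|^2}{\Gamma(2K)},\qquad x=\frac{\varepsilon}{2\pi T}. \tag{13}
$$

The average of its logarithm can be done exactly (Supplemental A). With the digamma function $\psi$, eq. (7) becomes

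$$
\Lambda_n=\frac12\Big\{\ln(-4i\omega T)-2K\ln\frac{2\pi T}{D}+(1-2K)\big[\psi(K+\tfrac12)-1\big]+\ln\Gamma(2K)\Big\}. \tag{14}
$$

For $\omega\ll2\pi KT$ the velocity is therefore a straight line in $\ln T$ with slope $(\tfrac12-K)C$. The internal friction is $\pi C/2$ for every $K$. Equation (7) gives this same plateau in the superconductor as long as relaxation remains fast. Equal plateaus were cited in Ref. [6] against a reduced density of TSs. They are fully compatible with the reduced slope found here.

Deep in the superconducting state, $T\ll\Delta_{\rm BCS}$, relaxation is frozen on the time scale $1/\omega$. Only TSs with splittings far below the gap contribute to $Y$. They behave as isolated TSs with tunneling energy $Z\varDelta$, up to relative corrections of order $T^2/\Delta_{\rm BCS}^2$. Thus $\Lambda_s$ is the value for an insulator minus $\ln Z$.

For the insulator, put $\varDelta=E\sin\theta$ in eq. (2). The resonant response gives

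$$
\Lambda=\ln\varDelta_{\max}-\int_0^{\pi/2}d\theta\,\sin\theta\int_0^{\varDelta_{\max}/\sin\theta}dE\,\frac{E\tanh(E/2T)}{E^2-(\omega+i0)^2}.
$$

The inner integral is $\ln[\varDelta_{\max}/(2\pi T\sin\theta)]-\psi(\frac12-\frac{i\omega}{2\pi T})$. Using $\int_0^{\pi/2}\sin\theta\,\ln\sin\theta\,d\theta=\ln2-1$, we find for $\omega\ll T$

$$
{\rm Re}\,\Lambda_s=\ln\pi T-1-\gamma_E-K\ln\frac{\Delta_{\rm BCS}}{2D}+\ln B . \tag{15}
$$

Both cutoffs, $D$ and $\varDelta_{\max}$, cancel in the difference of eqs. (14) and (15). This gives our main result:

$$
\boxed{\;\frac{v_n-v_s}{v}=\Big(\frac12+K\Big)\,C\,\ln\frac{T_\times}{T},\qquad T_\times^{\,1+2K}=A\,\omega\,\Delta_{\rm BCS}^{2K}\;} \tag{16}
$$

with

$$
A=\frac{4\,\Gamma(2K)}{\pi^2(4\pi)^{2K}B^2}\,\exp\Big[1+2\gamma_E+2K+(1-2K)\,\psi\big(K+\tfrac12\big)\Big]. \tag{17}
$$

For any fixed $K>0$, both $\omega/T_\times$ and $T_\times/\Delta_{\rm BCS}$ vanish as $\omega/\Delta_{\rm BCS}\to0$. The crossing then lies inside the range of validity of both curves, and eq. (16) is asymptotically exact. If the glass contains TSs with different phase shifts, $\Lambda_n-\Lambda_s$ is averaged with their weights in $C$.

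The line width emphasized in Ref. [6] has a definite place in this result. Since $|\Gamma(K+ix)|^2=|\Gamma(1+K+ix)|^2/(K^2+x^2)$, the rate (13) contains the Lorentzian $1/[\varepsilon^2+(2\pi KT)^2]$. Its width slows down nearly symmetric TSs and raises $\Lambda_n$ by

$$
\tfrac12\big\langle\ln(1+K^2/x^2)\big\rangle=\psi(K+\tfrac12)-\psi(\tfrac12).
$$

For $K=0.22$ this term alone raises $T_\times$ by a factor of three. It is independent of temperature, so a calculation with logarithmic accuracy misses it. Dephasing linear in $T$ thus stiffens the glass substantially, and it does so without violating eq. (3).

We next relate $K$ to the coupling $W$ extracted from quasiparticle relaxation, called $W_{\rm el}$ in Ref. [6] and $\eta$ in Ref. [5]. Both papers use the Black–Fulde rate [16]. For $E\ll T\ll\Delta_{\rm BCS}$ it reads

$$\tau_1^{-1}=\pi W^2\,T\,e^{-\Delta_{\rm BCS}/T}\,(\varDelta/E)^2,$$

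with $\varDelta$ now the dressed tunneling energy. This rate can also be found to all orders in $U$.

Continued to real energies above the gap, $n$ remains traceless with $n^2=1$, and it has opposite signs on the two sides of the cut. The scattering matrix $(1+in\tan\delta_j)/(1-in\tan\delta_j)$ therefore has the eigenvalues $e^{\pm2i\delta_j}$. Including spin, each channel has four quasiparticle branches, each with incoming flux $(T/2\pi)e^{-\Delta_{\rm BCS}/T}$.

For $E\ll T$ a collision is sudden and rotates the TS by $\pm2\delta_j$ about the $z$ axis. It changes the energy eigenstate with probability $(\varDelta/E)^2\sin^2\delta_j$. Adding upward and downward transitions gives

$$\tau_1^{-1}=\frac{4T}{\pi}\,e^{-\Delta_{\rm BCS}/T}\,\Big(\frac{\varDelta}{E}\Big)^2\sum_j\sin^2\delta_j .$$

Comparison with the Black–Fulde rate, together with $1\le\delta^2/\sin^2\delta\le\pi^2/4$, yields

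$$
\frac{W^2}{4}=\frac1{\pi^2}\sum_j\sin^2\delta_j,\qquad \frac{W^2}{4}\le K\le\frac{\pi^2}{4}\cdot\frac{W^2}{4}. \tag{18}
$$

The customary identification $K=W^2/4$ holds only for weak scattering. Equation (18) is derived for $E\ll T$, whereas the published fits also involve $E\sim T$. The quoted values of $W$ therefore constrain the phase shifts only approximately.

Table I compares eq. (16) with published measurements.

**Table I.** Calculated and measured crossing temperatures. No parameter is fitted to $T_\times$.

| Glass | $\omega/2\pi$ | Input | $K$ | Eq. (16) | Measured |
|---|---|---|---|---|---|
| Ref. [5] | 62 MHz | slope $0.28\,C$ | 0.22 | 49–52 mK | ≈ 55 mK |
| Ref. [5] | 186 MHz | slope $0.28\,C$ | 0.22 | 106–111 mK | ≈ 110 mK |
| Ref. [6] | 969 MHz | $W$; many weak channels | 0.14 | 0.34 K | ≈ 0.5 K |
| Ref. [6] | 969 MHz | $W$; $\delta_{1,2}=\pm0.99$ | 0.20 | 0.38 K | ≈ 0.5 K |
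| Ref. [6] | 969 MHz | $W$; $\delta_1\to\pi/2$, $\delta_2=0.69$ | 0.30 | 0.49 K | ≈ 0.5 K |

For Zr$_{41.2}$Ti$_{13.8}$Cu$_{12.5}$Ni$_{10}$Be$_{22.5}$ [5], the measured slope fixes $K=0.22$ and the measured gap is 1.45 K. The only remaining freedom is the double sum in $\ln B$, which lies between 0 and 0.034. The ranges in the table therefore cover every set of phase shifts with this $K$. Both crossings are reproduced to about 10% or better. The rounder slope $C/4$, also mentioned in Ref. [5], would give 56–59 mK and 116–123 mK.

The same paper finds $W=0.65\pm0.05$. Its ratio $K/(W^2/4)\approx2.1$ was the reason for postulating a further mechanism, but this ratio lies within the bounds (18). A single channel with $K=0.22$ gives $W=0.63$, while two equal channels give $W=0.78$. Slope, relaxation rate and both crossings are thus consistent with eq. (1), provided one channel scatters strongly. We have no structural argument for that property.

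For the glass of Ref. [6], the reported $\pi W^2k_B/2\hbar=117\ {\rm GHz/K}$ gives $W^2/4=0.142$. We take $\Delta_{\rm BCS}=1.764\,T_c=2.45$ K. The first and last entries for this glass have the smallest and largest $K$ compatible with that $W$. The observed crossing lies at the upper end of the range, which again points to strong scattering. In this glass $K$ can be determined independently from the slope and from $T_\times\propto\omega^{1/(1+2K)}$.

The parameter $\omega/2\pi KT_\times$ is 0.04–0.06 for the first glass and at most 0.16 for the second. We have calculated the first frequency correction only at leading order in small $K$ (Supplemental B):

$$
\delta\,{\rm Re}\,\Lambda_n\simeq-\frac{7\zeta(3)}{16\pi^2}\,\frac{\omega}{KT}. \tag{19}
$$

Used as an estimate, it lowers the calculated entries of Table I by 2–8%. It also makes the slope depend on frequency. For $K=0.14$ and $T=0.2$ K, the slope decreases by about 11% from 731 MHz to 201 MHz. A decrease of 15% was reported in Ref. [6].

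Some observations at audio frequencies remain unexplained. In linear response, eq. (14) allows a vanishing or negative slope only for $K\ge\frac12$, and eq. (7) excludes an absorption plateau that is higher in the superconductor. The very small slope and the excess absorption found with vibrating reeds [6] therefore call for other ingredients. Candidates are a finite strain amplitude, which is known to matter in such experiments [9,17], and a distribution that is not flat in $\ln\varDelta$. We have also not evaluated $g$ close to $T_c$.

## V. Conclusions

The crossing of the normal and superconducting sound velocities follows from the standard tunneling model with ordinary potential scattering of electrons. A sum rule reduces the low-frequency response to the threshold at which TSs cease to follow the sound. We have calculated this threshold in both states to all orders in the phase shifts.

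The result, eqs. (16) and (17), replaces the empirical dephasing law of Ref. [6] by a formula containing only the frequency, the gap and the phase shifts. It also removes the quantitative objection that Ref. [5] raised against the polaron theory, because the slope measures $\sum_j\delta_j^2$ while quasiparticle relaxation measures $\sum_j\sin^2\delta_j$. Once the slope and the gap are known, the crossing temperature is predicted at all sufficiently low frequencies, with only a weak dependence on the individual phase shifts.

## Supplemental

### A. Thermal averages

In the variable $x=\varepsilon/2\pi T$ the weight is $\pi/(2\cosh^2\pi x)$. Let $\varphi$ be analytic and polynomially bounded in the strip $|{\rm Re}\,z-c|\le\frac12$. Integrate $\pi\varphi(z)/[2\sin^2\pi(z-c)]$ around this strip. On both edges $\sin^2\pi(z-c)=\cosh^2\pi x$, and the only singularity is the double pole at $z=c$. Hence

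$$
\big\langle\varphi(c+\tfrac12+ix)-\varphi(c-\tfrac12+ix)\big\rangle=\varphi'(c).
$$

Take $c=K+\frac12$. The choice $\varphi=\ln\Gamma$ gives $\langle\ln(K+ix)\rangle=\psi(K+\frac12)$.

Next choose $\varphi=\ln G$. With $G(z+1)=\Gamma(z)G(z)$ and $(\ln G)'(c)=\frac12\ln2\pi+\frac12-c+(c-1)\psi(c)$, we obtain

$$
\big\langle\ln|\Gamma(K+ix)|^2\big\rangle=\ln2\pi-2K+(2K-1)\,\psi(K+\tfrac12).
$$

The substitution $u=\tanh\pi x$ gives $\langle\ln\cosh\pi x\rangle=1-\ln2$. Inserting these averages into eq. (13),

$$
\langle\ln g\rangle=-\ln4T+2K\ln\frac{2\pi T}{D}+(2K-1)\big[\psi(K+\tfrac12)-1\big]-\ln\Gamma(2K).
$$

Together with eq. (7), this is eq. (14).

### B. Checks at weak coupling

The constant in $Z$ can be checked without twist fields. Use an exponential cutoff for which $F_n=(1+Dy)^{-2K}$ at $T=0$. Second-order perturbation theory with the BCS coherence factor gives

$$
\ln Z=-K\int_0^\infty\!\!\int_0^\infty d\xi\,d\xi'\,\Big(1+\frac{\Delta_{\rm BCS}^2}{E_\xi E_{\xi'}}\Big)\frac{e^{-(E_\xi+E_{\xi'})/D}}{(E_\xi+E_{\xi'})^2},
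$$

where $E_\xi=\sqrt{\xi^2+\Delta_{\rm BCS}^2}$. Substitute $E_\xi=\Delta_{\rm BCS}\cosh(a+b)$ and $E_{\xi'}=\Delta_{\rm BCS}\cosh(a-b)$. The double integral becomes

$$
\frac14\int_{-\infty}^{\infty}\!\!\int_{-\infty}^{\infty}\frac{da\,db}{\cosh^2b}\,e^{-2\Delta_{\rm BCS}\cosh a\cosh b/D}\;\longrightarrow\;\ln\frac{2D}{\Delta_{\rm BCS}}-1-\gamma_E .
$$

This agrees with eq. (12) to second order in the phase shifts.

For $K\to0$ the two states differ only by the relaxation term of Ref. [3]. Let $\tau^{-1}=\pi KE\coth(E/2T)$ and $s=-i\omega\tau$, and let the brackets now average over $E$ with the same weight. Then

$$
\Lambda_n-\Lambda_s=-\frac12\Big\langle\int_0^1du\,\frac{\sqrt{1-u}}{u+s}\Big\rangle
=-\frac12\Big\langle\Big(1+\frac s2\Big)\ln\frac4s-2+\frac s2+O(s^2\ln s)\Big\rangle .
$$

We have $\langle\ln|E|\rangle=\ln(\pi T/2)-\gamma_E$ and $\langle\ln\coth(|E|/2T)\rangle=1$. The leading real part is therefore

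$$\tfrac12\ln\frac{e^{1+\gamma_E}\,\omega}{2\pi^2KT},$$

which agrees with the limit $A\to e^{1+\gamma_E}/2\pi^2K$ of eq. (17). The next real term is $-\pi\omega\langle\tau\rangle/8$. With $\langle\tau\rangle=7\zeta(3)/(2\pi^3KT)$, this is eq. (19).
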